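# The fractional Crank–Nicolson (L2‑1σ) scheme needs no step-ratio condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao, McLean and Zhang asked what restriction on the ratios of adjacent time steps makes Alikhanov's L2‑1σ scheme for subdiffusion stable and convergent. They proved that $\tau_{k+1}/\tau_k\ge 4/7$ suffices, and later work lowered this constant. We prove that no restriction is needed. For every time mesh and every nonnegative self-adjoint spatial operator, the scheme is contractive with respect to the initial data, and its Green function satisfies a mesh-independent bound of the same form as the continuous one. Second-order convergence follows, including for semilinear problems and, with refinement near $t=0$, for singular solutions. A three-step example shows that the energy arguments used so far cannot give these results.

## 1. Introduction and results

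Let $0<\alpha<1$, $\omega(t)=t^{-\alpha}/\Gamma(1-\alpha)$ and $\partial_t^\alpha u(t)=\int_0^t\omega(t-s)u'(s)\,ds$. Let $\mathcal A\ge0$ be a self-adjoint operator on a Hilbert space $H$, for example $-\Delta$ with Dirichlet conditions or its finite element version. For a mesh $0=t_0<\dots<t_N=T$ put
$$I_k=[t_{k-1},t_k],\qquad \tau_k=t_k-t_{k-1},\qquad r_k=\tau_{k+1}/\tau_k,$$
$$\theta=\alpha/2,\qquad \sigma=1-\theta,\qquad s_n=t_{n-1}+\sigma\tau_n,\qquad \bar u^n=\sigma u^n+\theta u^{n-1}.$$

On $I_k$ with $k<n$, let $\Pi^nu$ be the quadratic interpolant at $t_{k-1},t_k,t_{k+1}$. On $I_n$, let it be the linear interpolant. Alikhanov's formula [1] is
$$\mathcal D^nu=\int_0^{s_n}\omega(s_n-s)(\Pi^nu)'(s)\,ds=\sum_{k=1}^nA_{nk}(u^k-u^{k-1}).$$
The L2‑1σ, or fractional Crank–Nicolson, scheme for $\partial_t^\alpha u+\mathcal Au=f$ is
$$\mathcal D^nu+\mathcal A\bar u^n=f^n,\qquad 1\le n\le N. \tag{1}$$
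Each step is a resolvent equation for $\bar u^n$, so
$$u^n=E_n(\mathcal A)u^0+\sum_{k=1}^nG_{nk}(\mathcal A)f^k \tag{2}$$
with rational functions $E_n$ and $G_{nk}$ that are bounded on $[0,\infty)$.

### Previous results

Alikhanov [1] treated uniform meshes. Chen and Stynes [2] and Kopteva and Meng [6] treated meshes of graded type. For general meshes, such as those produced by adaptive algorithms, the best results known to me are these.

* Liao, McLean and Zhang [8] posed the step-ratio question (their Table 1). Using the Grönwall inequality of [7], they proved stability and sharp convergence for $r_k\ge4/7$.
* Quan and Wu [11] proved convergence and global-in-time $H^1$ stability for $r_k\ge0.475329$. Their most general stability hypothesis couples consecutive ratios and requires $r_k>0.356$.
* Liao, Zhu and Sun [10] proved an energy law for the time-fractional Allen–Cahn equation for $r_k\ge r_\star(\alpha)$, where $r_\star(\alpha)$ is about $0.4$.

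All of these exclude an abrupt reduction of the step size, and [8] advises avoiding such reductions to ensure stability.

### New results

**Theorem 1 (contractivity).** For every mesh, every $\lambda\ge0$ and $1\le m\le n\le N$,
$$-\frac{\alpha}{2-\alpha}\le E_n(\lambda)\le1,\qquad 0\le\lambda\sum_{k=m}^nG_{nk}(\lambda)\le\frac2{2-\alpha}.$$

In particular, $\|u^n\|\le\|u^0\|$ when $f=0$. Both bounds on $E_n$ are sharp already for $n=1$. If $\mathcal A$ is boundedly invertible, summation by parts in (2) gives global-in-time $H^1$ stability on every mesh:
$$\|\mathcal A^{1/2}u^n\|\le\|\mathcal A^{1/2}u^0\|+2\sum_{k=1}^n\|\mathcal A^{-1/2}(f^k-f^{k-1})\|,\qquad f^0:=0.$$

Truncation errors on an irregular mesh oscillate, so convergence requires stability under forcing that is merely bounded. This is the main result.

**Theorem 2 (Green function bound).** There is a constant $C_\alpha$, depending only on $\alpha$, such that for every mesh and all $1\le l\le m\le n\le N$,
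$$\sum_{k=l}^m\ \sup_{\lambda\ge0}|G_{nk}(\lambda)|\le C_\alpha\,(t_m-t_{l-2})^\alpha,\qquad t_{-1}:=0.$$

By the spectral theorem, the solution of (1) therefore satisfies
$$\|u^n\|\le\|u^0\|+C_\alpha t_n^\alpha\max_{k\le n}\|f^k\|,\qquad \|u^n\|\le\|u^0\|+2C_\alpha[f]. \tag{3}$$
Here
$$[f]=\sum_{i\ge0}\max\{t_k^\alpha\|f^k\|:\ 2^{-i-1}T<t_k\le2^{-i}T\},$$
and empty maxima are zero.

Now let $\Phi(t,\cdot):H\to H$ be Lipschitz with constant $L_\Phi$, and consider
$$\partial_t^\alpha u+\mathcal Au=\Phi(t,u),\qquad \mathcal D^nu+\mathcal A\bar u^n=\Phi(s_n,\bar u^n). \tag{4}$$
The reaction–subdiffusion problem of [8] is the case $\Phi=cu+f(t)$.

**Theorem 3 (stability and convergence).** Put $\xi=(10C_\alpha L_\Phi)^{1/\alpha}$ and assume $\xi\max_k\tau_k\le1$.

(a) The scheme in (4) is uniquely solvable. If $v^n$ satisfies it with an extra term $\rho^n$ on the right, then
$$\|v^n-u^n\|\le2e^{\xi t_n}\big(\|v^0-u^0\|+2C_\alpha[\rho]\big).$$

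(b) Let $0<\nu\le2$. Suppose the exact solution has $u\in C([0,T];D(\mathcal A))\cap C^3((0,T];H)$ and $\mathcal Au\in C^2((0,T];H)$, with
$$\|u^{(j)}(t)\|\le C_u(1+t^{\nu-j})\quad(j=1,2,3),\qquad \|(\mathcal Au)^{(j)}(t)\|\le C_u(1+t^{\nu-j})\quad(j=1,2).$$
Let $u^0=u(0)$, and suppose that $\tau_k\le\tau\,(t_k/T)^{1-1/\gamma}$ for all $k$, with some $\gamma\ge1$ and $0<\tau\le T$. Then
$$\max_n\|u(t_n)-u^n\|\le C\tau^{\min\{2,\gamma\nu\}},$$
where $C$ depends only on $\alpha,\nu,\gamma,T,C_u,L_\Phi$.

Taking $\gamma=1$ and $\nu=2$ gives error $O(\max_k\tau_k^2)$ for smooth solutions on completely arbitrary meshes. For singular solutions, (b) gives the rate of [8] without three of its mesh hypotheses: $r_k\ge4/7$, $t_k\le Ct_{k-1}$, and $\tau_k/t_k\le C\tau_{k-1}/t_{k-1}$.

The constants in Theorem 1 are uniform in $\alpha$. Our $C_\alpha$ is explicit but not optimized, and it is unbounded as $\alpha\to0$ or $1$. Under their ratio condition, the authors of [8] obtain smaller constants and $\max_k t_k^\alpha\|f^k\|$ in place of $[f]$. Section 6 shows that our theorems do not extend to arbitrary time-dependent $\mathcal A$.

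### Method

Earlier proofs use monotonicity of the rows of $A$ or positivity of its quadratic form. Both fail on general meshes. We instead factor the inverse of the scalar scheme into three triangular factors with known signs (Section 3). This gives Theorem 1. For Theorem 2, the difficulty is the factor that carries the Crank–Nicolson oscillations. We show that it costs at most a factor of order $\lambda^{1/3}$, which the decay $\lambda^{-1}$ of the resolvent absorbs (Section 4).

Several ingredients have antecedents. Lemma 2 is a Kaluza-type argument [4]; for nonuniform versions see [3, 9]. Kopteva [5] factored the L2 operator into two M-matrices under mesh conditions. The adjoint kernels in Lemma 4 are modelled on the complementary kernels of [7], and the cancellation behind Lemma 1(iii) appears in [11]. No result from these papers is needed in the proofs.

Throughout, "increasing" and "decreasing" are meant in the weak sense. We write
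$$\epsilon=1-\alpha,\quad \kappa=\frac\theta\sigma<1,\quad \chi=\log\frac1{1-\kappa}=\log\frac\sigma\epsilon,\quad b=\epsilon\Big(\frac{\epsilon}{1+\epsilon}\Big)^{\epsilon},\quad \Omega(t)=\int_0^t\omega=\frac{t\,\omega(t)}\epsilon .$$

## 2. The weights on an arbitrary mesh

Let $\psi=-\omega'>0$, and let $t_{k-1/2}$ be the midpoint of $I_k$. For $t>t_k$ set $a_k(t)=\tau_k^{-1}\int_{I_k}\omega(t-s)\,ds$ and
$$\beta_k(t)=\int_{I_k}\frac{2(s-t_{k-1/2})}{\tau_k+\tau_{k+1}}\,\omega(t-s)\,ds=\int_{I_k}\frac{(s-t_{k-1})(t_k-s)}{\tau_k+\tau_{k+1}}\,\psi(t-s)\,ds. \tag{5}$$
With $\delta_k=(u^k-u^{k-1})/\tau_k$, we have
$$(\Pi^nu)'(s)=\delta_k+\frac{2(s-t_{k-1/2})}{\tau_k+\tau_{k+1}}(\delta_{k+1}-\delta_k),\qquad s\in I_k,\ k<n. \tag{6}$$
Hence $A=L+R$, where $L$ and $R$ are lower triangular with
$$L_{kk}=\frac{\Omega(\sigma\tau_k)}{\tau_k},\qquad L_{nk}=a_k(s_n)-\frac{\beta_k(s_n)}{\tau_k},\qquad R_{n,k+1}=\frac{\beta_k(s_n)}{\tau_{k+1}}\qquad(n>k\ge1),$$
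and $R_{n1}=0$. We also use an auxiliary column $L_{n0}=\omega(s_n)$.

**Lemma 1.** On every mesh the following hold.

(i) The ratios $L_{nk}/\omega(s_n-t_{k-1})$ for $n\ge k\ge1$, and $\omega(s_n-t_k)/L_{nk}$ for $n>k\ge0$, are at least $1$ and decreasing in $n$. Consequently $L_{nk}$ is decreasing in $n$, and $L_{n,k+1}/L_{nk}$ is at least $1$ and decreasing in $n$.

(ii) The sequences $R_{n,k+1}$, $R_{n,k+1}/L_{nk}$ and, for $k\ge2$, $R_{n,k+1}/R_{nk}$ are decreasing in $n>k$.

(iii) For $k\ge1$, the sequence $L_{n,k+1}-L_{nk}-4r_kR_{n,k+1}$ is nonnegative and decreasing in $n>k$.

(iv) For $k\ge1$, we have $r_kA_{k+1,k+1}\ge L_{kk}-L_{k+1,k}$ and $r_kA_{k+1,k+1}\ge\kappa\,\Omega(\tau_k)/\tau_k\ge\kappa L_{kk}$.

(v) The function $B_k(t)=\beta_k(t)/(\tau_{k+1}A_{k+1,k+1})$ satisfies, for $t>t_k$ and $n>k$,
$$B_k(t)\le b\int_{I_k}\frac{ds}{t-s},\qquad 0\le-B_k'(t)\le(1+\alpha)b\int_{I_k}\frac{ds}{(t-s)^2},\qquad B_k(s_n)\le\min\Big\{1,\frac{2\tau_k}{s_n-t_{k-1}}\Big\}.$$

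*Proof.* We repeatedly use the following fact.

$(*)$ For $s<s'<t$, the ratio $(t-s)/(t-s')$ exceeds $1$ and decreases in $t$.

(i) For $n>k\ge1$,
$$L_{nk}=\int_0^1\frac{r_k+2x}{1+r_k}\,\omega(s_n-t_k+\tau_kx)\,dx .$$
This is an average of $\omega(s_n-s)$ over $I_k$ with a probability density independent of $n$. So $(*)$ gives all the claims that do not involve $L_{kk}$.

For the diagonal, write $r=r_k$ and $y=(r+2x)/(r+2)\in[y_0,1]$. In the variable $y$ the density is proportional to $y$. Since $\sigma\ge1/2$, we have $(x+\sigma r)/(1+\sigma r)\ge y$. Using also $\sigma^2\ge\epsilon$, we get
$$\frac{L_{k+1,k}}{\omega(s_{k+1}-t_{k-1})}\le\frac{\int_{y_0}^1y^{1-\alpha}dy}{\int_{y_0}^1y\,dy}=\frac1\sigma\,\frac{1-y_0^{2-\alpha}}{1-y_0^2}\le\frac1\sigma\le\frac\sigma\epsilon=\frac{L_{kk}}{\omega(s_k-t_{k-1})}. \tag{7}$$

(ii) The first and third claims follow from the second integral in (5) and $(*)$. The ratio $\beta_k(t)/a_k(t)$ is a fixed positive multiple of the mean of $s-t_{k-1/2}$ under the density on $I_k$ proportional to $(t-s)^{-\alpha}$. The $t$-derivative of this mean is the covariance of $s$ and $-\alpha/(t-s)$, which is negative. Hence $\beta_k/(a_k-\beta_k/\tau_k)$ decreases too.

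(iii) The sequence is the sum of $L_{n,k+1}-\omega(s_n-t_k)$, which is nonnegative and decreasing by (i), and the value at $t=s_n$ of
$$\omega(t-t_k)-a_k(t)-\frac{3\beta_k(t)}{\tau_k}=\tau_k\int_0^1(1-x)\Big(1-\frac{3x}{1+r_k}\Big)\psi(t-t_k+\tau_kx)\,dx.$$
The polynomial weight is at least $(1-x)(1-3x)$, whose integral over $[0,x]$ is $x(1-x)^2\ge0$. Its integral against any positive decreasing function is therefore nonnegative. Apply this to $\psi$ and to $-\psi'$.

(iv) The $\beta_k$ terms cancel in
$$\tau_{k+1}A_{k+1,k+1}+\tau_kL_{k+1,k}=\Omega(s_{k+1}-t_{k-1})\ge\Omega(\tau_k)\ge\tau_kL_{kk}. \tag{8}$$
Moreover, (7) gives $\tau_kL_{k+1,k}\le\tau_k\omega(\tau_k)/\sigma=(1-\kappa)\Omega(\tau_k)$. Both claims follow.

(v) Write $t_k-s=\tau_kx$ in the second integral of (5). We have $(t-s)^{-\alpha}\le(\tau_kx)^{-\alpha}$ and $x^\epsilon(1-x)\le\epsilon^\epsilon/(1+\epsilon)^{1+\epsilon}$. Since $\alpha/\kappa=1+\epsilon$, the integrand is at most $b\,\kappa\,\Omega(\tau_k)/(t-s)$. With (iv), this gives the first bound. Differentiation in $t$ multiplies the integrand by $-(1+\alpha)/(t-s)$, which gives the second.

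Finally, $B_k(s_n)=R_{n,k+1}/A_{k+1,k+1}\le1$ by (ii). The first bound reads $B_k(s_n)\le-\log(1-z)$ with $z=\tau_k/(s_n-t_{k-1})$, and $\min\{1,-\log(1-z)\}\le2z$. ∎

## 3. A factorization, and the proof of Theorem 1

We study the scalar problem
$$\mathcal D^nu+\lambda_n\bar u^n=f_n,\qquad u^0=0,\qquad 0\le\lambda_1\le\dots\le\lambda_N. \tag{9}$$
Allowing $\lambda_n$ to increase will be useful in Section 4. Define
$$F_{nk}=L_{nk}+\lambda_n,\qquad D_n=A_{nn}+\sigma\lambda_n,\qquad \kappa_n=\frac{\theta\lambda_n}{L_{nn}+\sigma\lambda_n}\in[0,\kappa],\qquad \Theta=\operatorname{diag}(\kappa_n).$$
Let $F$ be the lower triangular matrix $(F_{nk})_{1\le k\le n\le N}$, and let $F^<$ be its strictly lower part. Put
$$U=R+\operatorname{diag}(L_{nn}+\sigma\lambda_n),\qquad K=U(I+\Theta)+F^<=F+R(I+\Theta).$$
For the increments $x_k=u^k-u^{k-1}$, equation (9) reads
$$(U+F^<)x=(K-U\Theta)x=f.$$

**Lemma 2.** Let $X$ be lower triangular with positive diagonal, and fix $k\ge0$. Let $Y_{nj}>0$ be such that $Y_{n,j+1}/Y_{nj}$ and $X_{n,j+1}/Y_{nj}$ are decreasing in $n>j$ for every $j\ge k$. Suppose $g_n=0$ for $n\le k$, and $g_n/Y_{nk}$ is nonnegative and increasing for $n>k$. Then $X^{-1}g\ge0$.

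*Proof.* Forward substitution gives $v=X^{-1}g$ with $v_j=0$ for $j\le k$ and $v_{k+1}=g_{k+1}/X_{k+1,k+1}\ge0$. Let $g'_n=g_n-v_{k+1}X_{n,k+1}$. Then $g'_n/Y_{nk}$ is increasing for $n\ge k+1$ and vanishes at $n=k+1$. Multiplying by the positive increasing sequence $Y_{nk}/Y_{n,k+1}$ shows that $g'$ satisfies the hypothesis with $k+1$ in place of $k$. Continue by induction. ∎

Call $g$ *admissible* if, for some $k\ge0$, it vanishes for $n\le k$ and $g_n/F_{nk}$ is increasing with values in $[0,1]$ for $n>k$.

**Lemma 3.**

(a) If $g$ is admissible, then $v=K^{-1}g\ge0$ and $\sum_jv_j\le1$.

(b) The matrix $Q=K^{-1}F^<$ is strictly lower triangular and nonnegative, with column sums at most $1$.

(c) $\sum_k|(U^{-1})_{nk}|\le2/D_n$.

*Proof.* (a) The ratio $L_{nj}/F_{nj}$ decreases in $n$. By Lemma 1(i) and (ii), so do
$$\frac{F_{n,j+1}}{F_{nj}}=1+\Big(\frac{L_{n,j+1}}{L_{nj}}-1\Big)\frac{L_{nj}}{F_{nj}}\qquad\text{and}\qquad\frac{R_{n,j+1}}{F_{nj}}=\frac{R_{n,j+1}}{L_{nj}}\,\frac{L_{nj}}{F_{nj}}.$$
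Lemma 2 with $X=K$ and $Y=F$ gives $v\ge0$. Since $K_{Nj}\ge F_{Nk}$ for $j>k$, we get $F_{Nk}\sum_jv_j\le g_N\le F_{Nk}$.

(b) Every column of $F^<$ is admissible.

(c) Write $U=D+U^<$ with $D=\operatorname{diag}(D_n)$. The first column of $U^<$ is zero. Lemma 2 with $X=Y=U$ applies to the other columns, by Lemma 1(ii) and $D_n\ge R_{nn}$. Thus $U^{-1}U^<\ge0$. So $U^{-1}=(I-U^{-1}U^<)D^{-1}$ has diagonal entries $1/D_n$ and nonpositive entries elsewhere.

The row sums $y=U^{-1}\mathbf 1$ satisfy $y_1>0$ and
$$D_ny_n=\sum_{k<n}(U_{n-1,k}-U_{nk})y_k\qquad(n\ge2).$$
The columns of $U$ decrease, so $y\ge0$. The off-diagonal entries of row $n$ therefore have total modulus at most $1/D_n$. ∎

Suppose that $f=Up+Kv$, and define $w$ by
$$w=p+\Theta v-\Theta Qw. \tag{10}$$
Because $K(I-Q)=U(I+\Theta)$, the vector $x=v+(I-Q)w$ satisfies
$$(K-U\Theta)x=Kv+U(w+\Theta Qw-\Theta v)=f.$$
In particular,
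$$(U+F^<)^{-1}=(I-Q)(I+\Theta Q)^{-1}U^{-1}.$$

Put $S_{nk}=1-\sum_{j=k+1}^nQ_{jk}\in[0,1]$ and $X_n=\sum_{k\le n}S_{nk}|w_k|$. Summing the increments gives
$$u^n=\sum_{j\le n}v_j+\sum_{k\le n}S_{nk}w_k.$$
Also $X_n-X_{n-1}=|w_n|-\sum_kQ_{nk}|w_k|$. By (10) and $\kappa_n\le\kappa<1$,
$$\Big|u^n-\sum_{j\le n}v_j\Big|\le X_n\le X_{n-1}+|p_n|+\kappa|v_n|. \tag{11}$$

For admissible $f$, take $p=0$ and $v=K^{-1}f$. With $V=\sum_{j\le n}v_j\in[0,1]$, inequality (11) gives $|u^n-V|\le\kappa V$. Hence
$$f\text{ admissible}\quad\Longrightarrow\quad 0\le u^n\le1+\kappa. \tag{12}$$

**Proof of Theorem 1.** Take $\lambda_n=\lambda$. The forcing $f_n=\lambda\mathbf 1_{n\ge m}$ is admissible with $k=m-1$. Since $1+\kappa=2/(2-\alpha)$, (12) is the second assertion. The constant sequence $1$ solves the scheme with forcing $\lambda$, so $E_n(\lambda)=1-\lambda\sum_{k=1}^nG_{nk}(\lambda)$. This gives the first assertion. ∎

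## 4. Proof of Theorem 2

Fix $l\le m$ and $\mu>0$, and let $\lambda_n=\mu$ for $n\le m$. Put
$$T_*=t_m-t_{l-2},\qquad \Lambda=\mu/\omega(T_*).$$

We need three elementary inequalities:
$$(1+\alpha)b\log\frac1\sigma\le\frac15,\qquad \frac{5b\chi}{4\alpha}\le\frac13,\qquad e^{\chi(4+1/\kappa)}\le e\,\epsilon^{-5}. \tag{13}$$

For the first, the weighted AM–GM inequality gives $\epsilon^\epsilon(1+\epsilon)^{1-\epsilon}\le1$, so $b\le\epsilon/(1+\epsilon)$. Convexity gives $\log(1/\sigma)\le\alpha\log2$. Also $\alpha(1-\alpha^2)/(2-\alpha)\le2/7$, because $7\alpha^3-9\alpha+4\ge4-6\sqrt{3/7}>0$. Finally $\frac27\log2<\frac15$.

For the second, the logarithmic mean lies between the geometric and arithmetic means. This gives $\chi\le\theta/\sqrt{\sigma\epsilon}$ and $(1+1/\epsilon)^{\epsilon+1/2}\ge e$. Since $\sigma=(1+\epsilon)/2$,
$$\frac{b\chi}\alpha\le\frac1{\sqrt2}\Big(\frac\epsilon{1+\epsilon}\Big)^{\epsilon+1/2}\le\frac1{\sqrt2\,e}<\frac4{15}.$$

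The third follows from $\chi/\kappa\le1+\chi$ and $e^\chi\le1/\epsilon$.

### 4.1 A logarithmic bound for $S$

**Lemma 4.** For $l\le n\le m$,
$$\sum_{k=l}^n\frac{S_{nk}}{F_{kk}}\le\frac1{\omega(T_*)+\mu}\Big(4+\frac1\kappa+\frac{5b}{4\alpha}\log(1+\Lambda)\Big).$$

*Proof.* **Step 1: the adjoint problem.** Fix $n$. Define $P_1,\dots,P_n$ by $\sum_{j=k}^nP_jK_{jk}=1$ for all $k\le n$. These numbers may be negative. Since $Q=K^{-1}F^<$, we have $S_{nk}=1-\sum_{j=k+1}^nP_jF_{jk}$. Put
$$\pi_k=S_{nk}/F_{kk},\qquad z_k=\pi_k-P_k,\qquad z_{n+1}=0,\qquad d_k=\pi_k-z_{k+1}.$$
For a sequence $g=(g_j)_{j=k}^n$ define
$$\langle g\rangle_k=g_k\pi_k+\sum_{j=k+1}^ng_jP_j=\sum_{j=k}^ng_jd_j+\sum_{j=k}^{n-1}(g_j-g_{j+1})z_{j+1}. \tag{14}$$
The definitions give $\langle F_{\cdot k}\rangle_k=1$ and $\langle K_{\cdot k}\rangle_k=1+K_{kk}z_k$. Since $K_{\cdot k}=F_{\cdot k}+(1+\kappa_k)R_{\cdot k}$ and $K_{kk}=(1+\kappa_k)D_k$, we obtain
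$$\langle F_{\cdot k}\rangle_k=1,\qquad \langle R_{\cdot k}\rangle_k=D_kz_k. \tag{15}$$

**Step 2: positivity.** We have $d_n=1/F_{nn}>0$. We claim that for $1\le k<n$,
$$z_{k+1}\ge0,\qquad F_{kk}d_k\ge3r_kD_{k+1}z_{k+1}. \tag{16}$$
Use downward induction on $k$. By the induction hypothesis and (14), $\langle\cdot\rangle_{k+1}$ is nonnegative on nonnegative decreasing sequences. So (15) gives $z_{k+1}\ge0$. Next, the identity $\langle F_{\cdot k}\rangle_k=\langle F_{\cdot,k+1}\rangle_{k+1}$ can be written as
$$F_{kk}d_k=\langle L_{\cdot,k+1}-L_{\cdot k}\rangle_{k+1}-(L_{kk}-L_{k+1,k})z_{k+1}.$$
By Lemma 1(iii) and (15), the first term is at least $4r_kD_{k+1}z_{k+1}$. By Lemma 1(iv), the subtracted term is at most $r_kD_{k+1}z_{k+1}$. This proves (16).

Let $Y=\sum_{k=l}^nd_k$ and $Z=\sum_{k=l}^{n-1}z_{k+1}$. The sum to be estimated equals $Y+Z$. By (14), (15) and Lemma 1(i),
$$1=\langle F_{\cdot l}\rangle_l\ge(\omega(T_*)+\mu)\,Y. \tag{17}$$

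We record one consequence of (16). We have
$$r_kD_{k+1}\ge r_k^\epsilon L_{kk}+\sigma\mu r_k\ge\tfrac12\min\{r_k,r_k^\epsilon\}F_{kk},$$
and $\epsilon\log(1+r)\le\min\{r,r^\epsilon\}$ for $r>0$. Therefore
$$\epsilon\log(1+r_k)\,z_{k+1}\le\tfrac23d_k. \tag{18}$$

**Step 3: short intervals.** Define $h_*$ by $\omega(h_*)=\mu$. Call $k\in[l,n-1]$ *short* if $\tau_k\le h_*$, and *long* otherwise. If $k$ is short, then $L_{kk}\ge\mu$, so $L_{kk}\ge F_{kk}/2$. Then (16) and Lemma 1(iv) give $z_{k+1}\le\frac2{3\kappa}d_k$. Short indices thus contribute at most $\frac2{3\kappa}Y$ to $Z$.

**Step 4: long intervals.** By (14), (15) and $D_{k+1}\ge A_{k+1,k+1}$,
$$z_{k+1}\le\sum_{j=k+1}^nB_k(s_j)\,d_j+\sum_{j=k+1}^{n-1}\big(B_k(s_j)-B_k(s_{j+1})\big)z_{j+1}.$$
Sum over long $k$ and exchange the order of summation. For fixed $j$, all long intervals $I_k$ with $k<j$, except possibly the last one, lie in $[t_{l-1},s_j-h_*]$. Since $(T_*/h_*)^\alpha=\Lambda$, Lemma 1(v) gives
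$$\sum_{k<j,\ k\text{ long}}B_k(s_j)\le1+\frac b\alpha\log(1+\Lambda).$$
Lemma 1(v), (13) and $(1+\alpha)b\le2\epsilon$ also give
$$\sum_{k<j}\big(B_k(s_j)-B_k(s_{j+1})\big)\le(1+\alpha)b\int_{s_j}^{s_{j+1}}\frac{dt}{t-t_{j-1}}=(1+\alpha)b\log\frac{1+\sigma r_j}{\sigma}\le\frac15+2\epsilon\log(1+r_j).$$
Combining these bounds with (18) and Step 3,
$$Z\le\Big(\frac2{3\kappa}+1+\frac b\alpha\log(1+\Lambda)+\frac43\Big)Y+\frac15Z.$$
Hence $Y+Z\le\big(4+\frac1\kappa+\frac{5b}{4\alpha}\log(1+\Lambda)\big)Y$, and (17) completes the proof. ∎

### 4.2 The oscillatory factor

The column sums of $\Theta Q$ are at most $\kappa$, but Lemma 3 says nothing about its row sums. The next lemma supplies the missing control. One may think of step $k$ as emitting a mass $\kappa_k$, of which the fraction $S_{nk}$ is still in transit at step $n$. The amplification is then at most exponential in the largest total mass in transit.

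**Lemma 5.** Suppose $\sum_{k=l}^n\kappa_kS_{nk}\le M$ for all $l\le n\le m$. Define $W_n=1+\sum_{k=l}^{n-1}Q_{nk}\kappa_kW_k$ and $c=\chi/\kappa$. Then
$$\sum_{k=l}^m\kappa_kS_{mk}W_k\le e^{cM}-1.$$

*Proof.* We prove by induction on $n$ that, whenever $0\le y_k\le\kappa_kS_{nk}$ for $l\le k\le n$,
$$e^{cM}-\sum_{k=l}^ny_kW_k\ge\exp\Big(cM-c\sum_{k=l}^ny_k\Big). \tag{19}$$
The right side is at least $1$, so the case $n=m$ implies the lemma. For $n=l-1$ there is nothing to prove.

For the induction step, let $\Sigma=\sum_{k=l}^{n-1}y_kW_k$. For $k<n$ we have $y_k+Q_{nk}\kappa_k\le\kappa_kS_{n-1,k}$. The induction hypothesis for these numbers gives $e^{cM}-\Sigma-(W_n-1)\ge1$, that is, $W_n\le e^{cM}-\Sigma$.

By convexity, $1-y\ge e^{-cy}$ on $[0,\kappa]$. Since $y_n\le\kappa$,
$$e^{cM}-\Sigma-y_nW_n\ge(1-y_n)(e^{cM}-\Sigma)\ge e^{-cy_n}(e^{cM}-\Sigma).$$
The induction hypothesis for $y_l,\dots,y_{n-1}$ now yields (19). ∎

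### 4.3 Uniformity in the spectral parameter

For $\lambda\ge\mu\ge0$, let $G_{nk}(\mu,\lambda)$ be the solution $u^n$ of (9) with $f_j=\mathbf 1_{j=k}$, where $\lambda_j=\mu$ for $j\le m$ and $\lambda_j=\lambda$ for $j>m$.

**Lemma 6.** Let $c_0=35/(\alpha\epsilon^5)$. For $n\ge m$ and $\mu\ge0$,
$$\sum_{k=l}^m\ \sup_{\lambda\ge\mu}|G_{nk}(\mu,\lambda)|\le\phi(\mu):=\frac{c_0}{\omega(T_*)}(1+\Lambda)^{-2/3}.$$

*Proof.* By continuity we may assume $\mu>0$. Let $p^{(k)}$ be column $k$ of $U^{-1}$, with its entries beyond index $m$ replaced by zero. The unit impulse at $k$ equals
$$Up^{(k)}-\sum_{j=k}^mp_j^{(k)}g^{(j)},\qquad\text{where } g^{(j)}_i=R_{ij}\mathbf 1_{i>m}.$$
We bound the responses to the two parts by quantities that do not depend on $\lambda$. By Lemma 3(c),
$$\sum_{k=l}^m|p_j^{(k)}|\le\frac2{D_j}\le\frac{2\kappa_j}{\theta\mu}. \tag{20}$$

*First part.* Let $w^{(k)}$ solve (10) with $p=p^{(k)}$ and $v=0$. By (11), the response at any $n\ge m$ has modulus at most $X_m^{(k)}=\sum_jS_{mj}|w_j^{(k)}|$, which does not depend on $\lambda$. Induction in (10), using (20), gives
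$$\sum_{k=l}^m|w_j^{(k)}|\le\frac{2\kappa_jW_j}{\theta\mu}\qquad(l\le j\le m).$$

Since $\kappa_j\le\kappa\mu/F_{jj}$, Lemma 4 lets us apply Lemma 5 with
$$cM=\frac\Lambda{1+\Lambda}\,\Xi,\qquad \Xi=\chi\Big(4+\frac1\kappa+\frac{5b}{4\alpha}\log(1+\Lambda)\Big).$$
By (13), $e^\Xi\le e\,\epsilon^{-5}(1+\Lambda)^{1/3}$. By convexity, $e^{cM}-1\le\frac\Lambda{1+\Lambda}e^\Xi$. Therefore
$$\sum_{k=l}^mX_m^{(k)}\le\frac2{\theta\mu}(e^{cM}-1)\le\frac{4e}{\alpha\epsilon^5}\,\frac{(1+\Lambda)^{-2/3}}{\omega(T_*)}.$$

*Second part.* We have $g^{(1)}=0$. For $2\le j\le m$, put $q_j=R_{mj}/F_{m,j-1}$. Since $R_{ij}/F_{i,j-1}$ decreases in $i$, the vector $g^{(j)}/q_j$ is the difference of the two admissible vectors
$$F_{i,j-1}\mathbf 1_{i>m}\qquad\text{and}\qquad(F_{i,j-1}-R_{ij}/q_j)\mathbf 1_{i>m}.$$
By (12), the response to $g^{(j)}$ has modulus at most $2q_j$.

Put $y_j=s_m-t_{j-2}$. By (20) and Lemma 1(i) and (v), the total contribution of the second part is at most
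$$\sum_{j=\max(l,2)}^m\frac{4q_j}{D_j}\le\sum_{j=\max(l,2)}^m\frac{8\tau_{j-1}}{y_j(\omega(y_j)+\mu)}\le\int_0^{T_*}\frac{8\,dy}{y(\omega(y)+\mu)}=\frac8{\alpha\mu}\log(1+\Lambda).$$
Here we used that the integrand decreases and that the intervals $(y_j-\tau_{j-1},y_j)$ are disjoint subsets of $(0,T_*)$.

Finally, $\log(1+\Lambda)\le3\Lambda(1+\Lambda)^{-2/3}$ and $4e+24<35$. ∎

**Proof of Theorem 2.** We have $G_{nk}(\lambda)=G_{nk}(\lambda,\lambda)$. Differentiating (9) in $\mu$ gives
$$\partial_\mu G_{nk}(\mu,\lambda)=-\sum_{j=k}^mG_{nj}(\mu,\lambda)\big(\sigma G_{jk}(\mu)+\theta G_{j-1,k}(\mu)\big),$$
where $G_{k-1,k}=0$.

The function $\phi$ increases with $T_*$. So Lemma 6, with $m$ and $n$ both replaced by $j$, gives $\sum_{k=l}^j|G_{jk}(\mu)|\le\phi(\mu)$ for $j\le m$.

Now integrate the derivative over $0\le\mu\le\lambda$, take the supremum over $\lambda$, and sum over $k$. Using Lemma 6 again,
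$$\sum_{k=l}^m\sup_{\lambda\ge0}|G_{nk}(\lambda)|\le\phi(0)+\int_0^\infty\phi(\mu)^2\,d\mu=\frac{c_0+3c_0^2}{\omega(T_*)}.$$
This is the theorem with $C_\alpha=(c_0+3c_0^2)\,\Gamma(1-\alpha)$. ∎

## 5. Proof of Theorem 3

### Stability

If $L_\Phi=0$, part (a) follows from (3). Otherwise put $g_{nk}=\sup_{\lambda\ge0}|G_{nk}(\lambda)|$. For each integer $i\ge0$, the indices $k$ with $i\le\xi(t_n-t_k)<i+1$, if there are any, form a block $[l,m]$ with $t_m-t_{l-2}\le3/\xi$. Theorem 2 gives
$$L_\Phi\sum_{k=1}^ng_{nk}e^{-\xi(t_n-t_k)}\le\frac{3C_\alpha L_\Phi\xi^{-\alpha}}{1-e^{-1}}\le\frac12.$$
In particular $L_\Phi g_{nn}\le1/2$, so each step is uniquely solvable by the contraction principle.

Let $Y=\max_ne^{-\xi t_n}\|v^n-u^n\|$. Applying (2) and (3) to the difference gives
$$Y\le\|v^0-u^0\|+2C_\alpha[\rho]+Y/2.$$
This proves (a).

### Consistency without step ratios

Rescale so that $T=1$, and put $h_k=\min\{1,\tau t_k^{-1/\gamma}\}$. Then
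$$\tau_k\le h_kt_k,\qquad h_n\le h_k\le h_n(t_n/t_k)^{1/\gamma}\quad(k\le n).$$
Both $\mathcal D^n$ and the average $\bar u^n$ are exact on affine functions. When estimating their errors we may therefore subtract affine functions from $u$ and $\mathcal Au$, and assume that their $j$th derivatives are $O(t^{\nu-j})$, including for $j=0$. For $\nu>1$ we subtract the Taylor polynomial of degree one at $0$, which exists because the second derivative is integrable.

Let $\eta=u-\Pi^nu$. We first show that
$$\|\eta(s)\|\le Ct_k^{\nu-1}h_k^2\,(t_k-s),\qquad s\in I_k,\ k<n. \tag{21}$$

If $h_k\le1/2$, then $t_{k-1}\ge t_k/2$, $t_{k+1}\le2t_k$ and $\tau_k+\tau_{k+1}\le3h_kt_k$. The standard bound $\|\eta'\|\le C(\tau_k+\tau_{k+1})^2\max\|u'''\|$ holds for any position of the three nodes. Since $\eta(t_k)=0$, it gives (21).

If $h_k>1/2$, use $\|\delta_k\|\le Ct_k^{\nu-1}$ and, since $\nu\le2$,
$$\frac{\tau_k}{\tau_k+\tau_{k+1}}\|\delta_{k+1}\|\le C\frac{t_k}{t_{k+1}}t_{k+1}^{\nu-1}\le Ct_k^{\nu-1}.$$
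By (6), $\|\eta'(s)\|\le C(s^{\nu-1}+t_k^{\nu-1})$. Integration from $s$ to $t_k$ again gives (21).

Next we claim that, for $0<p\le3-\alpha$ with $p/\gamma<\nu+1$,
$$\|\partial_t^\alpha u(s_n)-\mathcal D^nu\|=\Big\|\int_0^{s_n}\omega(s_n-s)\eta'(s)\,ds\Big\|\le Ct_n^{\nu-\alpha}h_n^p. \tag{22}$$
After integration by parts, (21) bounds the part of the integral over $[0,t_{n-1}]$ by
$$C\sum_{k<n}t_k^{\nu-1}h_k^2\int_{I_k}\frac{t_k-s}{(s_n-s)^{1+\alpha}}\,ds.$$
Since $s_n\ge t_n/2$, the terms with $t_k\le t_n/4$ total at most
$$Ct_n^{-1-\alpha}\sum_{k<n}\tau_kt_k^\nu h_k^p\le Ct_n^{-1-\alpha+p/\gamma}h_n^p\sum_{k<n}\tau_kt_k^{\nu-p/\gamma}\le Ct_n^{\nu-\alpha}h_n^p.$$
For the other terms, $h_k\le4h_n$ and $t_k-s\le\min\{4h_nt_n,\,s_n-s\}$. They total at most
$$Ct_n^{\nu-1}h_n^2\int_0^\infty\min\{4h_nt_n,y\}\,y^{-1-\alpha}\,dy\le Ct_n^{\nu-\alpha}h_n^{3-\alpha}.$$

It remains to treat $[t_{n-1},s_n]$. If $h_n\le1/2$, then
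$$\eta'(s)=u''(t_{n-1/2})(s-t_{n-1/2})+O(\tau_n^2t_n^{\nu-3}).$$
The choice $\theta=\alpha/2$ gives $\int_{t_{n-1}}^{s_n}\omega(s_n-s)(s-t_{n-1/2})\,ds=0$, so this part is $O(t_n^{\nu-\alpha}h_n^{3-\alpha})$. If $h_n>1/2$, the bound $\|\eta'(s)\|\le C(s^{\nu-1}+t_n^{\nu-1})$ shows that it is $O(t_n^{\nu-\alpha})$. This proves (22).

The same two cases show that, for $v=u$ and $v=\mathcal Au$,
$$\|\sigma v(t_n)+\theta v(t_{n-1})-v(s_n)\|\le Ct_n^\nu h_n^2.$$
The residual $\rho^n$ of the exact solution in the scheme (4) therefore satisfies
$$t_n^\alpha\|\rho^n\|\le C\big(t_n^\nu h_n^p+t_n^{\nu+\alpha}h_n^2\big).$$

The second term is at most $\tau^{\min\{2,\gamma\nu\}}t_n^\alpha$. For the first term there are two cases.

* If $\gamma\nu>2$, take $p=2$. The term is at most $\tau^2t_n^{\nu-2/\gamma}$.
* If $\gamma\nu\le2$, take $p=\gamma\nu+\epsilon$. The term equals $\tau^{\gamma\nu}\min\{y^\nu,y^{-\epsilon/\gamma}\}$, where $y=t_n/\tau^\gamma$.

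In each case the sum over dyadic blocks is dominated by geometric series. Hence $[\rho]\le C\tau^{\min\{2,\gamma\nu\}}$, and (a) gives (b). ∎

## 6. Why the energy method cannot give these theorems

The argument of [8] tests the scheme with $\bar u^n$ and uses only that the spatial operator is nonnegative at each step. It therefore applies equally to $\partial_t^\alpha u+\lambda(t)u=0$ with arbitrary $\lambda(t)\ge0$. The $H^1$ argument of [11] needs $A+A^{\mathsf T}$ to be positive semidefinite. Neither can extend to all meshes.

**Proposition 4.** Let $(\tau_1,\tau_2,\tau_3)=(1,\delta,1)$. For all sufficiently small $\delta>0$:

(a) $A_{32}>A_{33}$, and $A+A^{\mathsf T}$ is indefinite.

(b) The solution of $\mathcal D^nu+\lambda_n\bar u^n=0$ with $u^0=1$ and $(\lambda_1,\lambda_2,\lambda_3)=(0,1/\delta,0)$ satisfies $u^3\ge c/\delta$, where $c>0$ depends only on $\alpha$.

*Proof.* Let $\delta\le1$. By (8), $A_{22}\le\Omega(2)/\delta$ and $A_{33}\le\Omega(2)$. By (5), $A_{32}\ge\beta_1(s_3)/\delta\ge c_1/\delta$ with $c_1>0$ independent of $\delta$. Thus $A_{32}>A_{33}$ and $A_{32}^2>4A_{22}A_{33}$ for small $\delta$, which proves (a).

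In (b), the increments are
$$x_1=0,\qquad x_2=-\frac1{\delta A_{22}+\sigma},\qquad x_3=-\frac{A_{32}}{A_{33}}\,x_2.$$
Here $-2\le x_2\le-1/(\Omega(2)+1)$, so $u^3=1+x_2+x_3\ge c/\delta$ for small $\delta$. ∎

Thus some mesh restriction is necessary for stability uniformly over all nonnegative time-dependent coefficients. For a fixed self-adjoint operator with a Lipschitz reaction term, which includes the problem posed in [8], no step-ratio restriction is necessary.
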